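\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fp}{F^{+}}
\newcommand{\Wp}{W^{+}}
\newcommand{\bg}{\bar{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\langle #1\rangle}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[An elementary proof of the Yang--Mills gap theorem]{An elementary proof
of the conformally invariant gap theorem in Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the sharp gap theorem of Gursky, Kelleher and Streets, including its
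case of equality, by integrating the Bochner formula in an explicit conformal
metric. Neither a Kato inequality nor a modified Yamabe problem is needed.
\end{abstract}

\maketitle

\section{Introduction}

A metric connection $\nabla$ on a vector bundle $E$ over a Riemannian manifold
$(X,g)$, with curvature $F$, is called Yang--Mills if it is stationary for the
energy
\[
\int_X |F|_g^2\, dV_g,
\]
that is, if $D^*F=0$. On an oriented four-manifold the curvature splits into
self-dual and anti-self-dual parts, $F=\Fp+F^-$, and the equation holds whenever
one part vanishes. These solutions, the instantons, are not the only ones
\cite{SSU}. A gap theorem asserts that a solution with $\Fp$ small enough has
$\Fp\equiv0$. Bourguignon--Lawson \cite{BL} proved such results with smallness
measured pointwise. Min-Oo \cite{MinOo} and Parker \cite{Parker} measured it in
$L^2$, under a positivity condition on the curvature of $g$, and Feehan
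\cite{Feehan} treated generic metrics. The sharp $L^2$ statement was found by
Gursky--Kelleher--Streets \cite{GKS}. It involves the self-dual Weyl tensor
$\Wp$ and the Yamabe invariant
\[
Y([g])=\inf_{h\in[g]}\ \Vol(h)^{-1/2}\int_X R_h\,dV_h ,
\]
where $R_h$ is the scalar curvature. A metric attaining the infimum is called a
Yamabe metric. The purpose of this note is to give a short proof of their
theorem.

\begin{thm}[{\cite[Theorem 1.1]{GKS}}]\label{t:main}
Let $\nabla$ be a Yang--Mills connection with structure group $G\subset\SO(E)$
over a closed, connected, oriented Riemannian four-manifold $(X,g)$. The constant
$\gamma_1$ of Definition \ref{d:gamma} is at most $\frac4{\sqrt6}$, and either
\begin{enumerate}
\item $\Fp\equiv0$; or
\item $\Fp\not\equiv 0$ and
\begin{equation}\label{e:gap}
Y([g])\le 3\gamma_1\|\Fp\|_{L^2}+2\sqrt6\,\|\Wp\|_{L^2}.
\end{equation}
\end{enumerate}
If equality holds in case (2), then $\Fp$ has no zeros and $\bg=|\Fp|_g\,g$ is a
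Yamabe metric. With respect to $\bg$, the form $\Fp$ is parallel, $|\Wp|$ is
constant, and
\begin{equation}\label{e:equality}
R_{\bg}-2\sqrt6\,|\Wp|_{\bg}=3\gamma_1|\Fp|_{\bg}.
\end{equation}
Moreover, every harmonic self-dual two-form is then parallel for $\bg$, and
$b_2^+(X)=0$ if $\gamma_1>0$.
\end{thm}

The proof in \cite{GKS} has two main steps. An improved Kato inequality turns the
Bochner formula into a differential inequality for $|\Fp|^{1/2}$, which has to be
interpreted weakly across the zeros of $\Fp$. Then, following \cite{Gursky}, the
first eigenfunction of a modified conformal Laplacian with Lipschitz potential is
used as a conformal factor. Vieira \cite{Vieira} removed the second step from the
proof of \eqref{e:gap} by using $|\Fp|^{1/2}$ as a test function for $Y([g])$,
and so extended the inequality to a class of complete manifolds. His argument
still rests on the improved Kato inequality of \cite{GKS}.

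We use neither step. The key idea is to work in the smooth metric $h\in[g]$ whose
volume form is
\[
dV_h=|\Fp|_g^2\,dV_g+\eps^2\,dV_g,
\]
and to integrate $R_h$ against the two summands separately. The first integral is
bounded by the Bochner formula for $h$, with the gradient term simply discarded.
The second is at most $C\eps$, by one integration by parts. This already proves
\eqref{e:gap}. In the case of equality, the strong minimum principle shows that
we may take $\eps=0$, and the remaining conclusions can be read off. All the
metrics that occur are smooth and explicit, and no Sobolev compactness or
elliptic regularity enters the proof of the inequality or the construction of
$\bg$.

Several of the ingredients have appeared before. Applying the Bochner formula to
a harmonic two-form $\omega$ in the metric $|\omega|g$ is an idea of Seaman
\cite{Seaman}, who used it, as does \cite{GKS}, to derive the Kato inequality.
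For Dirac zero modes, Frank--Loss \cite{FL} avoid Kato-type inequalities by
integrating the Schr\"odinger--Lichnerowicz formula in a conformal metric built
from the regularized norm of the spinor; see also \cite{Reuss,WZ}. The closest
argument for two-forms is that of Sung \cite[Theorem 3.2]{Sung}, who treats
real-valued harmonic forms with the same regularized conformal factor as ours,
together with the improved Kato inequality. Our plan for the case of equality
(exclude zeros, then set $\eps=0$) is also his. What we add is the splitting of
the volume form, which takes the place of the Kato inequality, and a one-sided
variation, which takes the place of his compactness theorem for minimizing
sequences.

The estimate \eqref{e:gap} is attained by the basic $\SU(2)$ instanton on
$\mathbb S^4$, as was shown in \cite{GKS}. We recall this in \S\ref{ss:sharp} as
a check on the constants.

\section{Preliminary inequalities}

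This section collects the standard facts that we need: two matrix inequalities in
\S\ref{ss:matrix}, the resulting Bochner inequality in \S\ref{ss:conformal}, and
the minimum principle in \S\ref{ss:minimum}. We begin with conventions. Let
$\mathfrak g\subset\mathfrak{so}(N)$ be the Lie algebra of $G$ and
$\mathfrak g_E$ the associated bundle. As in \cite{GKS}, put
$\IP{A,B}=-\frac12\tr(AB)$ on $\mathfrak g$. For $\mathfrak g$-valued two-forms
put, in an orthonormal frame,
\[
\IP{\omega,\eta}=\sum_{i,j}\IP{\omega_{ij},\eta_{ij}},\qquad
[\omega,\eta]_{ij}=\sum_k\big([\omega_{ik},\eta_{jk}]-[\omega_{jk},\eta_{ik}]\big).
\]
We regard $\Wp$ as a trace-free symmetric endomorphism of the rank three bundle
$\Lambda^2_+$, and $|\Wp|^2$ is the sum of the squares of its eigenvalues. The
Laplacian is $\Delta=\tr\nabla^2$. Our starting point is the classical Bochner
formula.

\begin{lemma}[{\cite{Bourguignon}, \cite[Theorem 3.10]{BL}}]\label{l:bochner}
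If a section $\omega$ of $\Lambda^2_+\otimes\mathfrak g_E$ satisfies
$D\omega=0$ and $D^*\omega=0$, then
\[
\tfrac12\Delta|\omega|^2=|\nabla\omega|^2+\tfrac13R|\omega|^2
-2\IP{\Wp\omega,\omega}+\IP{[\Fp,\omega],\omega}.
\]
For a real-valued harmonic self-dual form the same holds without the last term.
\end{lemma}

The sign of the last term depends on the convention for $F$ and plays no role.

\subsection{Sharp matrix inequalities}\label{ss:matrix}

\begin{defn}\label{d:gamma}
Let $\gamma_1\ge0$ be the least constant such that
$|\IP{[\omega,\omega],\omega}|\le\gamma_1|\omega|^3$ for all
$\omega\in\Lambda^2_+(\mathbb R^4)\otimes\mathfrak g$.
\end{defn}

Since the cubic form is odd, this is the constant $\gamma_1$ of \cite{GKS}. The
following bounds are well known (cf.\ \cite{BL,GKS,Vieira}), and we include
their proofs.

\begin{lemma}\label{l:matrix}
One has $|\IP{\Wp\omega,\omega}|\le\sqrt{2/3}\,|\Wp||\omega|^2$ for real or
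$\mathfrak g_E$-valued self-dual forms $\omega$, and $\gamma_1\le\frac4{\sqrt6}$.
\end{lemma}

\begin{proof}
If $a,b,c$ are the eigenvalues of $\Wp$ in any order, then
$a^2=(b+c)^2\le2(b^2+c^2)$. Hence $3a^2\le2|\Wp|^2$, which is the first claim.

Let $B\in\mathfrak{so}(N)$ have eigenvalues $\pm ib_1,\dots,\pm ib_m$ (and $0$
if $N$ is odd), so that $|B|^2=\sum b_j^2$. The eigenvalues of the skew-adjoint
operator $\ad_B$ on $\mathfrak{so}(N)\cong\Lambda^2\mathbb R^N$ have the form
$0$, $\pm ib_j$, or $\pm ib_j\pm ib_k$ with $j\ne k$. Therefore
$|[B,C]|\le\sqrt2\,|B||C|$. Now write a self-dual form as
$\omega_{12}=\omega_{34}=A$, $\omega_{13}=\omega_{42}=B$,
$\omega_{14}=\omega_{23}=C$. Then $|\omega|^2=4(|A|^2+|B|^2+|C|^2)$, and the
corresponding components of $[\omega,\omega]$ are $4[B,C]$, $4[C,A]$, $4[A,B]$.
By the inequality of arithmetic and geometric means,
\[
|\IP{[\omega,\omega],\omega}|=48\,|\IP{A,[B,C]}|\le48\sqrt2\,|A||B||C|
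\le48\sqrt2\,\big(\tfrac1{12}|\omega|^2\big)^{3/2}=\tfrac4{\sqrt6}|\omega|^3.
\qedhere
\]
\end{proof}

\subsection{Conformal Bochner inequality}\label{ss:conformal}

Let $L=-6\Delta_g+R_g$. For a smooth function $u>0$ and $h=u^2g$ one has
\begin{equation}\label{e:rules}
dV_h=u^4dV_g,\qquad R_h=u^{-3}Lu,\qquad
|\Fp|_h=u^{-2}|\Fp|_g,\qquad|\Wp|_h=u^{-2}|\Wp|_g .
\end{equation}
Write $K$ for the right side of \eqref{e:gap}, and set
\[
P_h=3\gamma_1|\Fp|_h+2\sqrt6\,|\Wp|_h .
\]
By \eqref{e:rules} the two $L^2$ norms in $K$ are conformally invariant. The
Cauchy--Schwarz inequality therefore gives, for every $h\in[g]$,
\begin{equation}\label{e:CS}
\int_XP_h\,dV_h\le K\Vol(h)^{1/2}.
\end{equation}

\begin{lemma}\label{l:conformal}
If $\nabla$ is Yang--Mills, then for every $h\in[g]$,
\begin{equation}\label{e:bochner}
\tfrac32\Delta_h|\Fp|_h^2\ge3|\nabla^h\Fp|_h^2+(R_h-P_h)|\Fp|_h^2 .
\end{equation}
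\end{lemma}

\begin{proof}
The Bianchi identity and the Yang--Mills equation give $D\Fp=0$. The form $\Fp$
is self-dual for each $h\in[g]$, so also
$D^*_h\Fp=-\star_hD\star_h\Fp=0$. Apply Lemma \ref{l:bochner} in the metric $h$,
and estimate its last two terms by Lemma \ref{l:matrix} and Definition
\ref{d:gamma}.
\end{proof}

\subsection{Minimum principle}\label{ss:minimum}

The next lemma is the usual strong minimum principle for continuous
supersolutions. It is needed only in the case of equality.

\begin{lemma}\label{l:minimum}
Let $v\ge0$ be continuous and not identically zero. If
$\int_Xv\,L\phi\,dV_g\ge0$ for every smooth $\phi>0$, then $v>0$ everywhere.
\end{lemma}

\begin{proof}
Fix $x\in X$, and let $H_t$ be the heat kernel of $6\Delta_g$ based at $x$. As
$X$ is closed and connected, $H_t$ is smooth and positive for $t>0$, it solves
$\partial_tH_t=6\Delta_gH_t$, and $H_t\,dV_g\to\delta_x$ as $t\to0$
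\cite[Chapters 7 and 8]{Grigoryan}. Put $m(t)=\int_XvH_t\,dV_g>0$ and
$\rho=\max R_g$. Then $m'=\int_Xv\,(R_gH_t-LH_t)\,dV_g\le\rho m$, so
$v(x)=m(0^+)\ge e^{-\rho}m(1)>0$.
\end{proof}

\section{Main proofs}

We prove Theorem \ref{t:main} in \S\ref{ss:proof} and discuss its sharpness in
\S\ref{ss:sharp}.

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}

\begin{proof}
The bound on $\gamma_1$ is in Lemma \ref{l:matrix}. Assume $\Fp\not\equiv0$, and
write $Y=Y([g])$.

\medskip\noindent\emph{The inequality.}
For $\eps>0$ let
\[
u_\eps=(|\Fp|_g^2+\eps^2)^{1/4},\qquad h=u_\eps^2\,g .
\]
This is a smooth metric, and by \eqref{e:rules},
\begin{equation}\label{e:split}
dV_h=|\Fp|_h^2\,dV_h+\eps^2\,dV_g,\qquad|\Fp|_h\le1 .
\end{equation}
We integrate $R_h$ against each summand. For the first, integrating
\eqref{e:bochner} and using \eqref{e:CS} gives
\[
\int_XR_h|\Fp|_h^2\,dV_h\le\int_XP_h|\Fp|_h^2\,dV_h\le\int_XP_h\,dV_h
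\le K\Vol(h)^{1/2}.
\]
For the second, we integrate by parts and use $u_\eps^2\ge\eps$:
\[
\eps^2\int_XR_h\,dV_g=\eps^2\int_Xu_\eps^{-3}Lu_\eps\,dV_g
=\eps^2\int_X\big(R_gu_\eps^{-2}-18u_\eps^{-4}|du_\eps|_g^2\big)\,dV_g\le C\eps,
\]
where $C=\int_X|R_g|\,dV_g$. Adding the two estimates,
\begin{equation}\label{e:key}
Y\Vol(h)^{1/2}\le\int_XR_h\,dV_h\le K\Vol(h)^{1/2}+C\eps .
\end{equation}
Since $\Vol(h)\ge\|\Fp\|_{L^2}^2>0$, letting $\eps\to0$ yields $Y\le K$, which is
\eqref{e:gap}.

\medskip\noindent\emph{Equality excludes zeros.}
Suppose now that $Y=K$; in particular $Y\ge0$. For smooth $f>0$, the total scalar
curvature of $f^2g$ is $Q(f)=\int_XfLf\,dV_g$, and its volume is
$\|f\|_{L^4}^4$. Thus for smooth $\phi>0$ and $t>0$, the definition of $Y$ and
\eqref{e:key} give
\[
Q(u_\eps+t\phi)\ge Y\|u_\eps+t\phi\|_{L^4}^2\ge Y\|u_\eps\|_{L^4}^2
\ge Q(u_\eps)-C\eps .
\]
Expanding the left side, we obtain
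\[
2t\int_Xu_\eps\,L\phi\,dV_g+t^2Q(\phi)\ge-C\eps .
\]
Let $\eps\to0$, so that $u_\eps\to|\Fp|_g^{1/2}$ uniformly. Then divide by $t$
and let $t\to0$. The result is $\int_X|\Fp|_g^{1/2}L\phi\,dV_g\ge0$, so $\Fp$ has
no zeros by Lemma \ref{l:minimum}.

\medskip\noindent\emph{The extremal metric.}
It follows that $\bg=|\Fp|_g\,g$ is a smooth metric, with $|\Fp|_{\bg}\equiv1$.
For this metric \eqref{e:bochner} reads
\begin{equation}\label{e:pointwise}
R_{\bg}+3|\nabla^{\bg}\Fp|_{\bg}^2\le P_{\bg}.
\end{equation}
Together with \eqref{e:CS} this gives
\[
Y\Vol(\bg)^{1/2}\le\int_XR_{\bg}\,dV_{\bg}\le\int_XP_{\bg}\,dV_{\bg}
\le K\Vol(\bg)^{1/2},
\]
and all three inequalities are equalities because $Y=K$. Equality in the first
says that $\bg$ is a Yamabe metric. Equality in the second, by
\eqref{e:pointwise}, says that $\nabla^{\bg}\Fp\equiv0$ and $R_{\bg}=P_{\bg}$,
which is \eqref{e:equality}. Equality in the third is equality in
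Cauchy--Schwarz, so $|\Wp|_{\bg}$ is constant.

Finally, let $\eta$ be a real harmonic self-dual two-form. Computing in the
metric $\bg$, Lemmas \ref{l:bochner} and \ref{l:matrix} and \eqref{e:equality}
give
\[
0\ge\int_X\Big(|\nabla\eta|^2+\tfrac13\big(R-2\sqrt6\,|\Wp|\big)|\eta|^2\Big)dV_{\bg}
=\int_X\big(|\nabla\eta|^2+\gamma_1|\eta|^2\big)\,dV_{\bg}.
\]
Hence $\eta$ is parallel. If $\gamma_1>0$ then $\eta=0$, and so $b_2^+(X)=0$.
\end{proof}

\begin{rmk}
The computation of Seaman \cite{Seaman}, as adapted in \cite{GKS}, shows that away
from the zeros of $\Fp$ the term $|\nabla^{\bg}\Fp|_{\bg}^2$ is a positive
multiple of $|\nabla\Fp|_g^2-\frac32\big|d|\Fp|_g\big|_g^2$. This explains why no
Kato inequality was needed: its gain is built into the choice of metric. The
proof of \eqref{e:gap} never computes the gradient term, and uses only that it
is a square.
\end{rmk}

\subsection{Sharpness via \texorpdfstring{$\SU(2)$}{SU(2)} instantons}\label{ss:sharp}

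Identify $\mathbb S^4$ minus a point conformally with $\mathbb H$, with its flat
metric $\delta$. Let $\mathfrak{su}(2)=\operatorname{Im}\mathbb H$ act on
$\mathbb R^4=\mathbb H$, so that
$|\mathbf i|^2=|\mathbf j|^2=|\mathbf k|^2=2$. The basic instanton \cite{BPST}
has the self-dual curvature
\[
F=\frac{dx\wedge d\bar x}{(1+|x|^2)^2},\qquad
|F|_\delta^2=\frac{96}{(1+|x|^2)^4},\qquad\|F\|_{L^2}^2=16\pi^2 .
\]
The round sphere has $\Wp=0$ and $Y=8\sqrt6\,\pi$ \cite{LeeParker}. Theorem
\ref{t:main} then gives $8\sqrt6\,\pi\le12\pi\gamma_1\le8\sqrt6\,\pi$. So
$\gamma_1=\frac4{\sqrt6}$ for this bundle, and \eqref{e:gap} is an equality. The
metric $\bg=\sqrt{96}\,(1+|x|^2)^{-2}\delta$ is round, with scalar curvature
$2\sqrt6=3\gamma_1$, in agreement with \eqref{e:equality}.

\end{document}
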